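\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\vol}{vol}
\newcommand{\p}{\mathfrak p}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\title{Irreducible Fake Products of Projective Lines\\
Exist Only in Dimensions Two and Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a smooth compact quotient $X$ of the polydisk of dimension $n\geq 6$ by an irreducible lattice satisfies $|\chi(\OO_X)|\geq 2$. In particular, $X$ does not have the Betti numbers of $(\PP^1)^n$. D\v{z}ambi\'c had excluded such fake products of lines for lattices contained in the norm one group of a maximal quaternion order, and we remove this restriction. Together with the known examples, this shows that irreducible fake products of $n$ projective lines exist exactly for $n=2$ and $n=4$.
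\end{abstract}

\section{Introduction}

An \emph{irreducible fake $(\PP^1)^n$} is a compact complex manifold $X=\Gamma\backslash\HH^n$ with the Betti numbers of $(\PP^1)^n$, where $\HH$ is the upper half plane and $\Gamma\subset\PSL_2(\mathbb R)^n$ is a torsion-free irreducible lattice. Such a manifold has ample canonical class, but no nonzero holomorphic forms of positive degree. The sign of the Euler number forces $n$ to be even. Without irreducibility one obtains examples in every even dimension by taking products of surfaces, so the basic question is in which dimensions irreducible examples exist.

For $n=2$ these are the quaternionic fake quadrics, which go back to Kuga and Shavel \cite{Sha}. Their possible commensurability classes were listed by Linowitz, Stover and Voight \cite{LSV}, by means of discriminant bounds and a computer enumeration. Fake quadrics with other universal covers are now known as well \cite{Sz,BR}; here we consider only quotients of the polydisk.

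The higher-dimensional problem was studied by D\v{z}ambi\'c \cite{Dz}. He constructed examples with $n=4$, and proved that there are only finitely many examples in all dimensions together. He also showed that there is none with $n>4$ for which $\Gamma$ lies in the norm one group of a maximal order of a quaternion algebra. To our knowledge, the case of arbitrary $\Gamma$ has remained open. The analogous question for arithmetic fake projective spaces was answered by Prasad and Yeung \cite{PY}: they exist only in dimensions $2$ and $4$.

In this paper we settle the general case: \emph{an irreducible fake $(\PP^1)^n$ exists if and only if $n=2$ or $n=4$} (Theorem~\ref{thm:main}). We deduce this from a statement valid in every dimension $n\geq2$, even or odd. If $|\chi(\OO_X)|=1$, then the centre of the quaternion algebra of $\Gamma$ has degree at most $6$, and in degree $6$ at most one finite prime ramifies in the algebra (Proposition~\ref{prop:degree}).

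The difficulty is that $\Gamma$ is only known to lie in the normalizer of an Eichler order. The quotient by the norm one group is an abelian cover of the quotient by the normalizer, and the degree of this cover grows with the narrow class group and with the number of primes in the discriminant of the order. We control both contributions with a single class field, in which all these primes split. This leaves only a few small possibilities for the degree of $X$ over the quotient by the normalizer. They are excluded by the singular points of that quotient: either these force a larger degree, or their absence produces a further unramified extension.

The ingredients are classical. The description of the maximal lattices is due to Borel \cite{Bo}. The idea of applying the Odlyzko--Poitou bounds to the class field that appears in Borel's formula, with corrections from small primes, comes from Chinburg and Friedman \cite{CF1}; related estimates and torsion arguments are used in \cite{PY,LSV}.

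No computer search is needed. Apart from the value of the smallest discriminant of a totally real field of degree $7$ \cite{Poh}, we use no tables of number fields, and every numerical inequality below can be checked with a pocket calculator.

\subsubsection*{Notation}

Throughout, $k$ is a totally real number field of degree $m$ and discriminant $d$, with zeta function $\zeta_k$, class group $\Cl$ and narrow class group $\Cl^+$. We put $C=\Cl^+/(\Cl^+)^2$. A prime is a finite prime, and the norm of a prime $\p$ is written $q_\p$, or simply $q$. Euler's constant is denoted by $\gamma$. For a lattice $\Gamma\subset\PSL_2(\mathbb R)^n$ we set
\[
v(\Gamma)=\vol(\Gamma\backslash\HH^n)/(4\pi)^n,
\]
where $\HH$ has curvature $-1$.

\section{The volume of a polydisk quotient}\label{sec:volume}

Let $n\geq2$, let $\Gamma\subset\PSL_2(\mathbb R)^n$ be a torsion-free irreducible cocompact lattice, and let $X=\Gamma\backslash\HH^n$. The Gauss--Bonnet formula and Hirzebruch proportionality give
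\begin{equation}\label{eq:euler}
e(X)=(-2)^n\,v(\Gamma),\qquad \chi(\OO_X)=(-1)^n\,v(\Gamma).
\end{equation}

By Margulis' theorem \cite{Ma}, $\Gamma$ is arithmetic. We recall its description from \cite{Bo}. There is a quaternion division algebra $B$ over a totally real field $k$, split at exactly $n$ real places, such that $\Gamma$ is an arithmetic subgroup of $B^+/k^*$. Here $B^+$ is the group of elements with totally positive reduced norm. Let $D$ be the set of primes at which $B$ ramifies. A division algebra ramifies at two or more places, so
\begin{equation}\label{eq:places}
m\geq n,\qquad m+|D|\geq n+2.
\end{equation}

For $\p\notin D$ the group $\Gamma$ has bounded orbits on the tree of $\mathrm{PGL}_2(k_\p)$, so it stabilizes a vertex or an edge. Being finitely generated, it fixes the vertex of a given maximal order for almost all $\p$. Hence there are a finite set of primes $S$, disjoint from $D$, and an Eichler order $R\subset B$ of level $\prod_{\p\in S}\p$ such that
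\[
\Gamma\subset\Gamma_R:=\{x\in B^+ : xRx^{-1}=R\}/k^*.
\]
We fix these data, and write
\[
N=[\Gamma_R:\Gamma],\qquad T=D\cup S,\qquad t=|T|,\qquad h=|C/\langle T\rangle|,
\]
where $\langle T\rangle$ is the subgroup generated by the classes of the primes in $T$. Finally, put
\begin{equation}\label{eq:mu}
G=\frac{2\,d^{3/2}}{(4\pi^2)^m},\qquad
\mu=\frac{G\,\zeta_k(2)}{h}\prod_{\p\in D}\frac{q_\p-1}{2}\prod_{\p\in S}\frac{q_\p+1}{2}.
\end{equation}
Keeping only the Euler factors of $\zeta_k(2)$ at the primes of $T$, we have
\begin{equation}\label{eq:mu-lower}
\mu\geq\frac{G}{h}\prod_{\p\in T}\frac{q_\p^2}{2(q_\p+1)}.
\end{equation}

The following is the part of Borel's volume formula that we need.

\begin{proposition}\label{prop:volume}
One has $v(\Gamma)\geq N\mu$.
\end{proposition}

\begin{proof}
Let $R^1$ be the group of elements of $R$ of reduced norm $1$. By Shimizu's formula (\cite{Shi}, see also \cite{Bo}),
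\[
v(R^1/\{\pm1\})=G\,\zeta_k(2)\prod_{\p\in D}(q_\p-1)\prod_{\p\in S}(q_\p+1).
\]
So it suffices to show that $R^1/\{\pm1\}$ has index at most $2^th$ in $\Gamma_R$.

Let $\Sigma_T\subset k^*/k^{*2}$ be the group of classes of totally positive elements with even valuation at all primes outside $T$. For $\p\notin T$ the normalizer of $R_\p$ is $k_\p^*R_\p^*$. For $\p\in T$ it has one more coset, whose elements have reduced norm of odd valuation. Thus the reduced norm defines a homomorphism $\Gamma_R\to\Sigma_T$ with kernel $R^1/\{\pm1\}$.

The valuations at $T$ give an exact sequence
\[
1\longrightarrow\Sigma_\emptyset\longrightarrow\Sigma_T\longrightarrow(\mathbb Z/2)^T
\longrightarrow C\longrightarrow C/\langle T\rangle\longrightarrow1.
\]
Let $U$ be the unit group of $k$ and $U^+$ its totally positive subgroup. If $u$ represents an element of $\Sigma_\emptyset$, then $(u)=\mathfrak a^2$ for a fractional ideal $\mathfrak a$. The map $u\mapsto[\mathfrak a]\in\Cl$ has kernel $U^+/U^2$, and its image is the image of $\Cl^+[2]$ in $\Cl$. The kernel of $\Cl^+\to\Cl$ lies in $\Cl^+[2]$ and has order $2^m/[U:U^+]=[U^+:U^2]$. Therefore $|\Sigma_\emptyset|=|\Cl^+[2]|=|C|$, and $|\Sigma_T|=2^th$.
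\end{proof}

\section{A class field and the singular points of $\Gamma_R\backslash\HH^n$}

Let $K/k$ be the class field with group $C/\langle T\rangle$. It is an elementary abelian $2$-extension of degree $h$, unramified at all primes, and the primes of $T$ split completely in it. Let $K_0$ be the maximal totally real subfield of $K$, and set $h_0=[K_0:k]$. The next estimate is the argument of Armitage and Fr\"ohlich \cite{AF}.

\begin{proposition}\label{prop:signs}
One has $h\leq 2^{m/2}h_0$.
\end{proposition}

\begin{proof}
Let $V\subset k^*/k^{*2}$ be the Kummer group of $K$. The signs at the real places define a homomorphism $V\to\mathbb F_2^m$. Its kernel is the Kummer group of $K_0$, so its image has order $h/h_0$.

Take $a,b\in V$ and a prime $\p$. The extension $k_\p(\sqrt a)/k_\p$ is unramified and $b$ has even valuation, so the Hilbert symbol $(a,b)_\p$ is trivial. By the product formula, the number of real places at which both $a$ and $b$ are negative is even. The image of $V$ is therefore totally isotropic for the standard bilinear form on $\mathbb F_2^m$, and its dimension is at most $m/2$.
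\end{proof}

Since $\Gamma$ is torsion-free, every finite subgroup of $\Gamma_R$ acts freely on $\Gamma_R/\Gamma$, and so its order divides $N$. We produce such subgroups in two situations.

\begin{proposition}\label{prop:torsion}
Suppose that $S=\emptyset$.
\begin{enumerate}
\item[(a)] If every prime of $D$ has norm $2$, then $3$ divides $N$.
\item[(b)] If the class of $\prod_{\p\in D}\p$ in $C$ is trivial, then $2$ divides $N$.
\end{enumerate}
In particular, if $t=0$ then $N\geq6$.
\end{proposition}

\begin{proof}
The order $R$ is maximal. Let $L/k$ be a totally imaginary quadratic extension in which no prime of $D$ splits, so that $L$ embeds in $B$. We use the embedding theorem \cite[Theorem~3.3]{CF2}: if $B$ is split at some infinite place, then $\OO_L$ embeds in every maximal order of $B$, except possibly when $L/k$ and $B$ are unramified at all primes and ramify at exactly the same real places. Here $L/k$ ramifies at every real place and $B$ does not. So we may assume $\OO_L\subset R$.

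For (a), take $L=k(\sqrt{-3})$. Primes of norm $2$ are inert in $L$, and a primitive cube root of unity gives an element of order $3$ in $\Gamma_R$.

For (b), choose a totally positive $u\in k$ with $(u)=\mathfrak a^2\prod_{\p\in D}\p$, and let $x=\sqrt{-u}$ and $L=k(x)$. Every prime of $D$ ramifies in $L$. For $\p\notin D$, the element $x$ is a scalar multiple of a unit of $\OO_L\otimes\OO_{k_\p}$, hence it normalizes $R_\p$. For $\p\in D$ it normalizes $R_\p$ because this is the only maximal order of $B_\p$. As $x$ has reduced norm $u$ and $x^2\in k$, it defines an element of order $2$ in $\Gamma_R$.
\end{proof}

\section{Computation of the discriminant bounds}\label{sec:bounds}

We first recall the unconditional inequality of Odlyzko and Poitou \cite{Poi,Od}. Let $f$ be an even, compactly supported $C^1$ function with $f(0)=1$, such that $f$ and its Fourier transform are nonnegative. Put
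\[
I_1=\int_0^\infty\frac{1-f(x)}{\sinh x}\,dx,\qquad
I_2=\int_0^\infty\frac{1-f(x)}{2\cosh^2(x/2)}\,dx\leq1.
\]
Then every number field $F$ with $r_1$ real places satisfies
\begin{equation}\label{eq:poitou}
\begin{aligned}
\log|d_F|\geq{}&[F:\mathbb Q](\gamma+\log4\pi-I_1)+r_1(1-I_2)-4\int_0^\infty f(x)\,dx\\
&+4\sum_{\mathfrak P}\sum_{j\geq1}
\frac{\log q_{\mathfrak P}}{1+q_{\mathfrak P}^{\,j}}\,f(j\log q_{\mathfrak P}),
\end{aligned}
\end{equation}
where $\mathfrak P$ runs over the primes of $F$.

\medskip

\noindent\textbf{Step 1: The test function.}
For $\omega>0$ we use Odlyzko's function
\[
f(x)=\Big(1-\frac\theta\pi\Big)\cos\theta+\frac{\sin\theta}{\pi}
\qquad\text{for }\ \theta=\omega|x|\leq\pi,
\]
extended by zero. It is a positive multiple of the convolution square of $\cos\omega x$ restricted to $|x|\leq\pi/(2\omega)$, so it has the required positivity. For $0\leq x\leq\pi/\omega$ we have $-f'(x)=\omega(1-\theta/\pi)\sin\theta\geq0$. It follows that $f(x)$ does not decrease when $\omega$ decreases, and that
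\[
f(x)\geq1-\frac{\omega^2x^2}{2},\qquad\int_0^\infty f(x)\,dx=\frac{4}{\pi\omega}.
\]

\medskip

\noindent\textbf{Step 2: Unramified extensions of $k$.}
Let $F/k$ be an elementary abelian $2$-extension of degree $r\geq1$, unramified at all primes. Then $|d_F|=d^r$, and a prime of $k$ has either $r$ primes of norm $q$ or $r/2$ primes of norm $q^2$ above it. Dividing \eqref{eq:poitou} by $r$ gives
\begin{equation}\label{eq:relative}
\log d\geq mA-\frac{16}{\pi\omega r}+\sum_\p c_\p,\qquad
c_\p=4\log q\sum_j\frac{f(j\log q)}{1+q^j}.
\end{equation}
The sum defining $c_\p$ is over all $j\geq1$ if $\p$ splits completely in $F$, and over the even $j\geq2$ otherwise. We may always take $A=\gamma+\log4\pi-I_1$. If $F$ is totally real, we may take $A=\gamma+\log4\pi+1-I_1-I_2$.

\medskip

\noindent\textbf{Step 3: The integrals.}
For $s>0$, direct integration gives
\[
\Lambda(s):=\int_0^\infty-f'(x)e^{-sx}\,dx
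=\frac{\omega^2}{s^2+\omega^2}-\frac{2s\omega^3(1+e^{-\pi s/\omega})}{\pi(s^2+\omega^2)^2}
\leq\frac{\omega^2}{s^2}.
\]
Expanding $1/\sinh x$ and integrating by parts, we find
\[
I_1=2\sum_{s\text{ odd}}\frac{\Lambda(s)}{s},\qquad
I_2=\int_0^\infty-f'(x)\,\frac{2}{e^x+1}\,dx.
\]
The sum of $s^{-3}$ over the odd $s\geq7$ is less than $0.00677$. Moreover, $2y/(1+y)\leq2y-2y^2+2y^3-y^4$ for $0\leq y\leq1$. Hence
\[
\begin{aligned}
I_1&\leq2\big(\Lambda(1)+\Lambda(3)/3+\Lambda(5)/5+0.00677\,\omega^2\big),\\
I_2&\leq2\Lambda(1)-2\Lambda(2)+2\Lambda(3)-\Lambda(4).
\end{aligned}
\]
The values we need are the following, with $\Lambda$ rounded to five decimals:
\[
\begin{array}{c|ccccc|cc}
\omega&\Lambda(1)&\Lambda(2)&\Lambda(3)&\Lambda(4)&\Lambda(5)&I_1<&I_2<\\\hline
3/4&.24832&.09748&.05001&.03005&.01995&.5457&.3718\\
1/2&.14898&.05001&.02424&.01418&.00928&.3213&.2323
\end{array}
\]
Since $\gamma+\log4\pi>3.1082$ and $\log4\pi^2<3.6758$, inequality \eqref{eq:relative} becomes
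\begin{equation}\label{eq:G}
\log\frac G2\geq am-\frac br+\frac32\sum_\p c_\p,
\end{equation}
with the constants
\[
\begin{array}{c|c|cc}
\omega&F&a&b\\\hline
3/4&\text{totally real}&1.11&10.19\\
1/2&\text{arbitrary}&0.504&15.28\\
1/2&\text{totally real}&1.656&15.28
\end{array}
\]

\medskip

\noindent\textbf{Step 4: The primes of $T$.}
A prime of large norm contributes much to \eqref{eq:mu-lower}, while a split prime of small norm contributes much to \eqref{eq:G}. For a prime of $T$ that splits completely in $F$, the two contributions to $\log\mu$ add up to
\[
w(q)=\log\frac{q^2}{2(q+1)}+6\log q\sum_{j\geq1}\frac{f(j\log q)}{1+q^j}.
\]
With $\omega=3/4$, the terms with $q^j\leq16$ already give
\[
\begin{array}{c|ccccccc}
q&2&3&4&5&7&8&9\\\hline
w(q)>&1.505&1.51&1.54&1.56&1.66&1.71&1.76
\end{array}
\]
For $q\geq11$ the first summand alone exceeds $1.6$. Thus $w(q)>3/2$ for every prime power $q$ and every $\omega\leq3/4$.

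\medskip

Taking $F=k$, $K$ and $K_0$ in the three rows of constants for \eqref{eq:G}, and using \eqref{eq:mu-lower}, we obtain the following.

\begin{proposition}\label{prop:three}
The number $\mu$ satisfies
\begin{align}
\log\mu&\geq1.11\,m-10.19+1.5\,t-\log(h/2),\label{eq:k}\\
\log\mu&\geq0.504\,m-15.28/h+1.5\,t-\log(h/2),\label{eq:K}\\
\log\mu&\geq1.656\,m-15.28/h_0+1.5\,t-\log(h/2).\label{eq:K0}
\end{align}
\end{proposition}

\section{Bounding the class field}

We write $\varphi(x)=15.28/x+\log x$. This is a convex function of $\log x$, so its maximum on a closed interval is attained at an endpoint.

\begin{proposition}\label{prop:h0}
If $m\geq6$ and $\mu\leq1$, then $h_0=1$.
\end{proposition}

\begin{proof}
Suppose first that $2\leq h_0\leq2^{12}$. Then $\varphi(h_0)<8.34$. Proposition~\ref{prop:signs} gives $\log h\leq\log h_0+0.347m$, and so by \eqref{eq:K0}
\[
\log\mu\geq0.69+1.309\,m-\varphi(h_0)>8.54-8.34>0,
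\]
contrary to the hypothesis.

Suppose now that $h_0\geq2^{13}$. The field $K_0$ lies in the Hilbert class field of $k$, and every ideal class contains an integral ideal of norm at most $M=(m!/m^m)\sqrt d$. Hence
\[
h\leq2^{m/2}h_0\leq2^{m/2}M^{3/2}\zeta_k(3/2).
\]
Put
\[
\varepsilon(q)=\log\frac{1-q^{-2}}{1-q^{-3/2}}
=\log\Big(1+\frac{q^{-3/2}}{1+q^{-1/2}+q^{-1}}\Big).
\]
This function is decreasing and smaller than $q^{-3/2}$. If $t_2$ is the number of primes of norm $2$ in $T$, then \eqref{eq:mu} gives
\begin{equation}\label{eq:minkowski}
\begin{aligned}
\log\mu\geq{}&\log2+\frac32\log\frac{m^m}{m!}-m\log(4\sqrt2\,\pi^2)\\
&+\frac34\log d-\sum_\p\varepsilon(q_\p)-t_2\log2.
\end{aligned}
\end{equation}

We apply \eqref{eq:relative} to $F=K_0$ with $\omega=1/20$. From $\Lambda(s)\leq\omega^2/s^2$ and $I_2\leq2\Lambda(1)$ we get $I_1+I_2<4.11\,\omega^2<0.0103$. Therefore
\[
\frac34\log d\geq3.0734\,m-0.01+\frac34\sum_\p c_\p.
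\]
For $0\leq x\leq\log81$ we have $f(x)>0.975$. So if $q_\p\leq9$, the term $j=2$ gives
\[
\frac34c_\p\geq\frac{2.9\log q}{1+q^2}>q^{-3/2}>\varepsilon(q).
\]
A prime of norm $2$ in $T$ splits in $K_0$. For such a prime the terms $j=1,2$ give $\frac34c_\p>1.07>\varepsilon(2)+\log2$. Thus in \eqref{eq:minkowski} the corrections $c_\p$ absorb $t_2\log2$ and all the terms $\varepsilon(q_\p)$ with $q_\p\leq9$.

The sum of $\varepsilon(q_\p)$ over the primes above rational primes $p\geq11$ is at most
\[
m\Big(\log\frac{\zeta(3/2)}{\zeta(2)}-\varepsilon(2)-\varepsilon(3)-\varepsilon(5)-\varepsilon(7)\Big)<0.131\,m.
\]
The remaining primes lie above $2$, $3$, $5$ or $7$, and have norm at least $16$ and residue degree at least $2$. There are at most $2m$ of them, and they contribute at most $2m\,\varepsilon(16)<0.024\,m$. As $\log(4\sqrt2\,\pi^2)<4.0224$, we conclude that
\[
\log\mu\geq0.68+\frac32\log\frac{m^m}{m!}-1.104\,m.
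\]
For $m=6$ the right-hand side exceeds $0.3$. Replacing $m$ by $m+1$ increases it by $\frac32m\log(1+1/m)-1.104>0$. So again $\mu>1$.
\end{proof}

\begin{proposition}\label{prop:h}
Suppose that $v(\Gamma)=1$, and that either $m\geq7$, or $m=6$ and $t\geq2$. Then $h\leq2$.
\end{proposition}

\begin{proof}
By Propositions~\ref{prop:volume} and~\ref{prop:torsion},
\begin{equation}\label{eq:target}
N\mu\leq1,\qquad\text{and}\qquad\log\mu\leq-\log6<-1.79\ \text{ if }t=0.
\end{equation}
In particular $h_0=1$, and so $h\leq2^{m/2}$. Assume that $h\geq4$. Since $2^{m/2}\geq8$, we have
\[
\varphi(h)\leq\max\{\varphi(4),\varphi(2^{m/2})\}\leq\max\{5.21,\ 1.91+0.347\,m\}.
\]
Now \eqref{eq:K} yields
\[
\log\mu\geq1.5\,t+\min\{0.504\,m-4.52,\ 0.157\,m-1.22\}.
\]
This is at least $1.5\,t-1.5$ for $m=6$, and at least $1.5\,t-1$ for $m\geq7$. Both contradict \eqref{eq:target}.
\end{proof}

\section{The remaining quaternion algebras}

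\begin{proposition}\label{prop:degree}
Let $X=\Gamma\backslash\HH^n$ be as in Section~\ref{sec:volume}, and suppose that $|\chi(\OO_X)|=1$. Then $m\leq6$, and if $m=6$ then $|D|\leq1$.
\end{proposition}

\begin{proof}
Assume that $m\geq7$, or that $m=6$ and $|D|\geq2$. By \eqref{eq:euler} we have $v(\Gamma)=1$, so \eqref{eq:target} holds and $h\leq2$. Inequality \eqref{eq:k} gives
\begin{equation}\label{eq:last}
\log\mu\geq1.11\,m-10.19+1.5\,t.
\end{equation}

\medskip

\noindent\textbf{Step 1: Degree at least $8$.}
Here $\log\mu\geq1.5\,t-1.31$, which contradicts \eqref{eq:target} for every $t$.

\medskip

\noindent\textbf{Step 2: Degree $7$.}
Here \eqref{eq:last} forces $t\leq1$. By Pohst \cite{Poh}, every totally real field of degree $7$ has $d\geq20134393$, and so $G>1.2$. If $t=0$, then $\mu>0.6$, against \eqref{eq:target}. Thus $T$ consists of a single prime, of norm $q$. If this prime lies in $S$, then
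\[
\mu>\frac{1.2}{2}\cdot\frac{q^2}{q^2-1}\cdot\frac{q+1}{2}=1.2\,\frac{q^2}{4(q-1)}>1.
\]
Hence $S=\emptyset$ and $|D|=1$.

By \eqref{eq:last} we have $\log\mu\geq-0.92>-\log3$, so $N\leq2$. Proposition~\ref{prop:torsion}(a) then shows that $q\geq3$, and \eqref{eq:mu-lower} gives $\mu>1.35/h$. We conclude that $h=2$ and $N=1$.

\medskip

\noindent\textbf{Step 3: Degree $6$.}
Here \eqref{eq:last} forces $t\leq2$, so $S=\emptyset$ and $|D|=2$. By \eqref{eq:k},
\[
\log\mu\geq-0.53-\log(h/2)>-\log h.
\]
Since $N\mu\leq1$, we again conclude that $h=2$ and $N=1$.

\medskip

\noindent\textbf{Step 4: The torsion-free normalizers.}
We are left with $(m,|D|)=(7,1)$ or $(6,2)$, where $S=\emptyset$, $h=2$ and $N=1$. By Proposition~\ref{prop:torsion}, some prime of $D$ has norm at least $3$, and $\langle T\rangle$ is a nontrivial subgroup of $C$. The latter implies $|C|\geq4$. So $k$ has a biquadratic extension $F$ that is unramified at all primes.

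We apply \eqref{eq:G} to $F$ with $\omega=1/2$. The primes of $D$ need not split in $F$, so we keep only the even terms of $c_\p$. Together with \eqref{eq:mu-lower}, this gives
\[
\log\mu\geq0.504\,m-3.82+\sum_{\p\in D}w'(q_\p),
\]
where
\[
w'(q)=\log\frac{q^2}{2(q+1)}+6\log q\sum_{i\geq1}\frac{f(2i\log q)}{1+q^{2i}}.
\]
For $\omega=1/2$ we have $f(\log4)>0.802$, $f(\log9)>0.579$ and $f(\log16)>0.415$. Hence $w'(2)>0.36$ and $w'(3)>0.49$, while $w'(q)\geq\log1.6>0.47$ for $q\geq4$. Therefore
\[
\begin{aligned}
\log\mu&>-0.292+0.47>0&&\text{if }m=7,\\
\log\mu&>-0.796+0.36+0.47>0&&\text{if }m=6.
\end{aligned}
\]
This contradicts $N\mu\leq1$ and finishes the proof.
\end{proof}

\section{There is no irreducible fake $(\PP^1)^n$ with $n>4$}

\begin{theorem}\label{thm:main}
Let $\Gamma\subset\PSL_2(\mathbb R)^n$ be a torsion-free irreducible cocompact lattice, and let $X=\Gamma\backslash\HH^n$. If $n\geq6$, then $|\chi(\OO_X)|\geq2$. Consequently, an irreducible fake $(\PP^1)^n$ exists if and only if $n=2$ or $n=4$.
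\end{theorem}

\begin{proof}
By \eqref{eq:euler}, $|\chi(\OO_X)|=v(\Gamma)$ is a positive integer. Suppose that it equals $1$ and that $n\geq6$. Then $m\geq6$ and $m+|D|\geq8$ by \eqref{eq:places}. But Proposition~\ref{prop:degree} gives $m=6$ and $|D|\leq1$, a contradiction.

If $X$ is an irreducible fake $(\PP^1)^n$, then $(-2)^nv(\Gamma)=e(X)=2^n$. So $n$ is even and $v(\Gamma)=1$, and hence $n\in\{2,4\}$. Examples with $n=2$ are given in \cite{Sha}, and examples with $n=4$ in \cite{Dz}.
\end{proof}

\begin{remark}
No further dimensions arise if $\Gamma$ is allowed to permute the factors of $\HH^n$. Indeed, let $n\geq3$, and suppose that $\Gamma_0=\Gamma\cap\PSL_2(\mathbb R)^n$ is irreducible. By \cite{MS}, the area forms of the $n$ factors are a basis of $H^2(\Gamma_0\backslash\HH^n,\mathbb C)$. So $b_2(\Gamma\backslash\HH^n)$ is the number of orbits of $\Gamma$ on the factors, and $b_2=n$ forces $\Gamma=\Gamma_0$.
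\end{remark}

\end{document}
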